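\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\cS{{\mathcal S}}
\def\MS{{\mathrm{MS}}}
\def\FJ{{\mathrm{FJ}}}
\def\Sh{{\mathrm{Sh}}}
\def\fm{{\mathfrak m}}
\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[subsection]
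\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The three Maass Spezialscharen on split $\SO(8)$]{The three Maass Spezialscharen and the Ramanujan conjecture on split $\SO(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Triality moves the quaternionic Maass Spezialschar on split $\SO(8)$ into three positions. We prove that a cuspidal quaternionic eigenform of level one and even weight at least $16$ either lies in one of these three spaces or satisfies the Ramanujan conjecture at every prime. The span of the non-tempered eigenforms is cut out by an explicit relation among Fourier coefficients, symmetric in the three directions of a Bhargava cube. We also attach $\Spin(8)$-valued Galois representations to all eigenforms, and deduce a Ramanujan--Petersson bound for Fourier coefficients along $p$-power rays.
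\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Saito--Kurokawa lifts were discovered as counterexamples to the Ramanujan conjecture. The classical Maass relations single out exactly these counterexamples: by a theorem of Weissauer \cite{Weissauer}, every other cuspidal Siegel eigenform of genus two and level one is tempered.

Johnson-Leung, McGlade, Negrini, Pollack and Roy \cite{JMNPR} introduced a Maass Spezialschar inside the quaternionic modular forms on split $\SO(8)$, and identified it with the image of Pollack's theta lift from $\Sp(4)$ \cite{Pollack}. It is natural to ask whether this space again accounts for every failure of the Ramanujan conjecture. We show that it does so only together with its two translates under triality.

Throughout the paper, $\ell\geq 16$ is an even integer, and $\cS_\ell$ is the space of cuspidal quaternionic modular forms of weight $\ell$ and level one on split $\SO(8)$.

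\subsection{The Ramanujan conjecture}
The Fourier coefficients $a_\varphi(w)$ of $\varphi\in\cS_\ell$ are indexed by the $2\times2\times2$ integer cubes $w$ whose three binary quadratic forms $Q_1(w),Q_2(w),Q_3(w)$ are positive definite \cite{Bhargava, Weissman}. For each $i\in\Z/3\Z$ there is a lift
\[
\theta_i\colon S_\ell(\Sp(4,\Z))\to \cS_\ell
\]
with $a_{\theta_i(F)}(w)=a_F(Q_i(w))$ whenever the three forms of $w$ are primitive. Write $\MS_i$ for the image of $\theta_i$. One of these spaces is the Spezialschar of \cite{JMNPR}, and triality permutes the three.

The Hecke operators of the adjoint group act on $\cS_\ell$, so an eigenform $\varphi$ has Satake parameters $c_p(\varphi)\in\Spin(8,\C)$. We call $\varphi$ \emph{tempered at $p$} if $c_p(\varphi)$ lies in a compact subgroup. Let $\std_1,\std_2,\std_3$ be the eight-dimensional irreducible representations of $\Spin(8,\C)$, numbered as in Section~\ref{subsec:Hecke}.

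\begin{theorem}\label{thm:main}
For an eigenform $\varphi\in\cS_\ell$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ lies in none of $\MS_1$, $\MS_2$, $\MS_3$;
\item $\varphi$ is tempered at every prime;
\item $\varphi$ is tempered at some prime.
\end{enumerate}
Moreover, $\varphi\in\MS_i$ if and only if $L(s,\varphi,\std_i)$ has a pole at $s=2$.
\end{theorem}

The last assertion was anticipated in the introduction of \cite{JMNPR}. The theorem has the following consequence for Fourier coefficients.

\begin{corollary}\label{cor:growth}
Suppose $\varphi\in\cS_\ell$ is orthogonal to $\MS_1+\MS_2+\MS_3$. For every cube $w$ and every prime $p$,
\[
a_\varphi(p^rw)\ll_{\varphi,w,p}(r+1)^{23}\,p^{(2\ell-3)r}\qquad(r\geq0).
\]
\end{corollary}

In terms of the discriminant $D$ of $p^rw$, this bound is $|D|^{\ell/2-3/4+\epsilon}$. The Hecke bound is $|D|^{\ell/2+1/2}$; see \cite{McGlade}.

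The implication (1)$\Rightarrow$(2) does not follow by combining Arthur's transfer to $\GL(8)$ with the purity theorems of Clozel \cite{Clozel} and Caraiani \cite{Caraiani}. In each $\std_i$, the infinitesimal character of $\varphi$ has eigenvalues
\begin{equation}\label{eqn:weights}
\pm(\ell-1),\quad \pm(\ell-2),\quad \pm1,\quad 0,\quad 0,
\end{equation}
so the transfer is never regular. The work of Kret and Shin \cite{KretShin} on even orthogonal groups assumes a Steinberg component. Nor can one use a Shimura variety for an inner form $\SO(6,2)$ over $\Q$, since such a group is non-split at some prime.

We pass instead to a real quadratic field, where a Shimura variety is available but sees only the tensor square of $\std_i$. The congruence relation and a count of Hodge--Tate weights then restrict the absolute values of the eigenvalues of $\std_i(c_p(\varphi))$. For a single $i$ this restriction does not force temperedness. We show that the three restrictions together do.

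Several parts of this argument have predecessors. Blasius \cite{Blasius} overcame a similar parity obstruction for Hilbert modular forms. Taylor \cite{Taylor93} combined the congruence relation with Hodge--Tate weights on Siegel threefolds. The comparison of integral weights with the Jacquet--Shalika bound comes from \cite{Clozel}. The effect of triality on Arthur parameters is studied by Chenevier--Lannes \cite[\S5.4]{CL} and Chenevier--Gan \cite{CG}.

\subsection{A symmetric Maass relation}
The first Fourier--Jacobi coefficient of \cite{JMNPR} can be taken in each direction of the cube. This gives three Siegel cusp forms $\FJ_i(\varphi)$, whose Fourier coefficients are individual Fourier coefficients of $\varphi$. Let $\fm$ be the projection onto the classical Maass Spezialschar recalled in Section~\ref{sec:classical}, and put
\begin{equation}\label{eqn:gi}
g_i(\varphi)=\tfrac12\bigl(\FJ_{i+1}(\varphi)+\FJ_{i+2}(\varphi)-\FJ_i(\varphi)\bigr)-\tfrac16\,\fm\FJ_i(\varphi).
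\end{equation}
Write $\lambda_i(w)$ for the pair of $2\times 2$ matrices obtained by slicing $w$ in the $i$-th direction. For a pair $\lambda=[T_1,T_2]$, let $S(\lambda)$ be the binary form $\det(xT_1+yT_2)$.

\begin{theorem}\label{thm:Maass}
A form $\varphi\in\cS_\ell$ is a linear combination of non-tempered eigenforms if and only if
\begin{equation}\label{eqn:Maass}
a_\varphi(w)=\sum_{i=1}^3\ \sum_{\substack{r\in\GL(2,\Z)\backslash M_2(\Z)^{\det\neq0}\\ \lambda_i(w)r^{-1}\ \mathrm{integral}}}|\det r|^{\ell-1}\,a_{g_i(\varphi)}\bigl(S(\lambda_i(w)r^{-1})\bigr)
\end{equation}
for every cube $w$ with $Q_1(w),Q_2(w),Q_3(w)$ positive definite. The space of such forms has dimension
\[
3\dim S_\ell(\Sp(4,\Z))-2\dim S_{2\ell-2}(\SL(2,\Z)).
\]
\end{theorem}

Each equation \eqref{eqn:Maass} is a finite linear relation among the Fourier coefficients of $\varphi$. When the forms $Q_i(w)$ are primitive, it reads $a_\varphi(w)=\sum_i a_{g_i(\varphi)}(Q_i(w))$.

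\subsection{Galois representations}
Fix a prime $q$ and an isomorphism $\overline{\Q}_q\simeq\C$.

\begin{theorem}\label{thm:Galois}
Let $\varphi\in\cS_\ell$ be an eigenform. There is a continuous homomorphism
\[
\rho_\varphi\colon\Gal(\overline{\Q}/\Q)\to\Spin(8,\overline{\Q}_q),
\]
unramified outside $q$, such that the semisimple part of $\rho_\varphi(\mathrm{Frob}_p)$ is conjugate to $c_p(\varphi)$ for every $p\neq q$. The Zariski closure of its image is connected and reductive.
\end{theorem}

The conjugacy here is in $\Spin(8)$, with no ambiguity under outer automorphisms.

Our results are confined to level one and to the weights in which the lift of \cite{Pollack} is constructed. We do not treat the Dirichlet series conjectured in \cite{JMNPR}, the size of Fourier coefficients at fundamental discriminants, or the behavior of $\rho_\varphi$ at $q$. We use Arthur's classification \cite{Arthur}, and so inherit its reliance on the twisted weighted fundamental lemma; see \cite{AGIKMS}.

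Here is a guide to the paper. Section~\ref{sec:classical} recalls the classical theory, and Section~\ref{sec:prelim} fixes notation and computes the Fourier--Jacobi coefficients of the lifts. In Section~\ref{sec:Arthur} we list the possible Arthur parameters. In Section~\ref{sec:three} we match the non-generic ones with the three Spezialscharen. Section~\ref{sec:Galois} contains the proof of Theorem~\ref{thm:Galois}. Theorems~\ref{thm:main} and \ref{thm:Maass} are completed in Section~\ref{sec:tempered}, and Corollary~\ref{cor:growth} is proved in Section~\ref{sec:growth}.

\section{The classical Maass Spezialschar}\label{sec:classical}
We write $[a,b,c]$ for the form $ax^2+bxy+cy^2$, and $a_F([a,b,c])$ for the corresponding Fourier coefficient of $F\in S_\ell(\Sp(4,\Z))$. Because $\ell$ is even, $a_F$ is constant on $\GL(2,\Z)$-classes.

The Maass lift of the first Fourier--Jacobi coefficient of $F$ is the cusp form $\fm F$ with
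\begin{equation}\label{eqn:m}
a_{\fm F}([a,b,c])=\sum_{d\mid\gcd(a,b,c)}d^{\ell-1}a_F([1,b/d,ac/d^2]).
\end{equation}
The operator $\fm$ is idempotent, and its image is the classical Maass Spezialschar $S^*_\ell$. The Saito--Kurokawa lift matches an eigenbasis of $S_{2\ell-2}(\SL(2,\Z))$ with an eigenbasis of $S_\ell^*$. If $F$ is the lift of $f$, then in the unitary normalization
\begin{equation}\label{eqn:SKstd}
L(s,F,\std)=\zeta(s)L(s+\tfrac12,f)L(s-\tfrac12,f).
\end{equation}
See \cite[\S6]{EZ} for these facts.

\section{Preliminaries}\label{sec:prelim}
This section collects what we need from \cite{JMNPR}, in a form that is symmetric under triality.

\subsection{Quaternionic modular forms}\label{subsec:QMF}
Let $G=\SO(8)$, $G'=\Spin(8)$ and $G^{\mathrm{ad}}$ be the split groups over $\Z$. If $\mathcal G$ is any of them, then $\mathcal G(\A)=\mathcal G(\Q)\mathcal G(\R)^0\mathcal G(\widehat\Z)$. Also $\mathcal G(\Z)\cap\mathcal G(\R)^0$ is the image of $G'(\Z)$, because $H^1(\Z,\mu_2)\to H^1(\R,\mu_2)$ is bijective. Automorphic forms of level one on any of the three groups are therefore the same as automorphic forms on $G'(\Z)\backslash G'(\R)$. We view elements of $\cS_\ell$ on whichever group is convenient.

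By definition \cite[\S4.2]{JMNPR}, an element $\varphi\in\cS_\ell$ is a cusp form with values in $\mathbf V_\ell=\Sym^{2\ell}(\C^2)$, equivariant for the maximal compact subgroup $K^0$ of $G(\R)^0$, and killed by the Schmid operator $D_\ell$. If $\varphi\ne0$, its components generate the quaternionic discrete series $\pi_\ell^0$ of $G(\R)^0$. Indeed, the universal $(\mathfrak g,K^0)$-module generated by $\mathbf V_\ell$ subject to the Schmid equation surjects onto $\pi_\ell^0$. Its associated graded module is a quotient of
\[
\bigoplus_{m\geq0}\Sym^{2\ell+m}(\C^2)\boxtimes\Sym^m(\C^2\otimes\C^2\otimes\C^2),
\]
and these are exactly the $K^0$-types of $\pi_\ell^0$ \cite{GW}. Thus $\cS_\ell$ is the multiplicity space, in the cusp forms of level one, of the irreducible representation $\pi_\ell$ of $G(\R)$ induced from $\pi_\ell^0$. The infinitesimal character of $\pi_\ell$ is $\xi=(\ell-1,\ell-2,1,0)$.

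\subsection{Cubes and triality}
A \emph{cube} is a tuple $w=(\alpha,\beta,\gamma,\delta)$ with $\alpha,\delta\in\Z$ and $\beta,\gamma\in\Z^3$. Indices are read modulo $3$. Let $sw$ be the cube obtained by replacing each $\beta_i,\gamma_i$ with $\beta_{i+1},\gamma_{i+1}$. Set
\[
\lambda_2(w)=\left[\mm{\gamma_1}{\delta}{\beta_2}{\gamma_3},\ \mm{-\beta_3}{-\gamma_2}{-\alpha}{-\beta_1}\right],\qquad \lambda_i(w)=\lambda_2(s^{i-2}w),\qquad Q_i(w)=S(\lambda_i(w)).
\]
If $\{i,j,k\}=\{1,2,3\}$, then
\[
Q_i(w)=[\gamma_j\gamma_k-\beta_i\delta,\ \ \alpha\delta+\beta_i\gamma_i-\beta_j\gamma_j-\beta_k\gamma_k,\ \ \beta_j\beta_k-\alpha\gamma_i].
\]
Replacing $\lambda_i(w)$ by $\lambda_i(w)r$ multiplies $Q_j(w)$ and $Q_k(w)$ by $\det r$.

We write $a_\varphi(w)$ for the coefficient denoted $a_\varphi(\lambda_2(w))$ in \cite{JMNPR}. These numbers determine $\varphi$. By \cite[\S7.4 and Appendix A]{JMNPR}, a triality automorphism of $G'$ induces an operator $\sigma$ of order three on $\cS_\ell$ with
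\[
a_{\sigma\varphi}(w)=a_\varphi(sw).
\]

Call $w$ \emph{positive} if all three $Q_i(w)$ are positive definite. This is the condition $\lambda_2(w)\succ0$ of \cite{JMNPR}. To see this, note that the latter condition is invariant under triality and forces $Q_2(w)>0$. Conversely, if $Q_2(w)>0$, it holds for exactly one ordering of the two slices \cite[\S4.4]{JMNPR}, and exchanging the slices negates $Q_1(w)$. The coefficients of a cusp form are supported on positive cubes.

\subsection{The three lifts and the three Fourier--Jacobi coefficients}
Let $\theta^*$ be the conjugate-linear lift of \cite[Theorem 4.1.1]{Pollack}. Put $\theta_2(F)=\theta^*(\overline F)$, where $\overline F$ has the conjugate Fourier coefficients, and put $\theta_i=\sigma^{i-2}\theta_2$. According to loc.\ cit., for positive $w$,
\begin{equation}\label{eqn:lift}
a_{\theta_i(F)}(w)=\sum_{\substack{r\in\GL(2,\Z)\backslash M_2(\Z)^{\det\neq0}\\ \lambda_i(w)r^{-1}\ \mathrm{integral}}}|\det r|^{\ell-1}a_F\bigl(S(\lambda_i(w)r^{-1})\bigr).
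\end{equation}

\begin{definition}
The \emph{$i$-th Maass Spezialschar} $\MS_i$ is the image of $\theta_i$.
\end{definition}

By \cite[Theorem 1.3.1]{JMNPR}, $\MS_2$ is the quaternionic Maass Spezialschar of that paper.

For a positive definite form $T=[a,b,c]$, let $w_i(T)$ be the cube with
\[
\alpha=-c,\quad \delta=0,\quad (\beta_i,\beta_{i+1},\beta_{i+2})=(0,b,0),\quad(\gamma_i,\gamma_{i+1},\gamma_{i+2})=(a,1,1).
\]
It is positive, and $sw_i(T)=w_{i-1}(T)$. Applying \cite[Theorem 1.2.1]{JMNPR} to the triality translates of $\varphi$, we obtain forms $\FJ_i(\varphi)\in S_\ell(\Sp(4,\Z))$ with
\[
a_{\FJ_i(\varphi)}(T)=a_\varphi(w_i(T)).
\]

\begin{lemma}\label{lem:FJ}
We have $\FJ_j(\theta_i(F))=F$ if $j\neq i$, and $\FJ_i(\theta_i(F))=\fm F$. In particular, each $\theta_i$ is injective.
\end{lemma}
\begin{proof}
By symmetry we may take $i=2$. The pairs $\lambda_2(w_j(T))$ for $j=1,3,2$ are
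\[
\left[\mm{a}{0}{b}{1},\mm{0}{-1}{c}{0}\right],\qquad
\left[\mm{1}{0}{0}{a},\mm{0}{-1}{c}{-b}\right],\qquad
\left[\mm{1}{0}{0}{1},\mm{-b}{-a}{c}{0}\right].
\]
Their forms are $[a,b,c]$, $[a,-b,c]$ and $[1,-b,ac]$. The cosets $r$ in \eqref{eqn:lift} correspond to the rank two sublattices of $M_2(\Z)$ containing the given pair. The first two pairs span saturated sublattices, so only $r=1$ contributes. For the third, the sublattices are obtained by dividing the second matrix by a divisor $d$ of $\gcd(a,b,c)$. This gives \eqref{eqn:m}.
\end{proof}

\subsection{Hecke operators}\label{subsec:Hecke}
An \emph{eigenform} is a nonzero element of $\cS_\ell$ that is an eigenvector for the spherical Hecke algebra of $G^{\mathrm{ad}}(\Q_p)$ for every $p$. The space $\cS_\ell$ has an orthogonal basis of eigenforms.

The isogeny $G\to G^{\mathrm{ad}}$ embeds the Hecke algebra of $G$ into that of $G^{\mathrm{ad}}$. Let $\std_2\colon\Spin(8,\C)\to\SO(8,\C)$ be the dual isogeny, so that $\std_2(c_p(\varphi))$ is the Satake parameter of $\varphi$ on $G$. We number the other two representations so that
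\[
\std_i(c_p(\varphi))=\std_2(c_p(\sigma^{2-i}\varphi)).
\]

We will use the following description repeatedly. Suppose $\std_i(c)$ has eigenvalues $x_1^{\pm1},\dots,x_4^{\pm1}$. The eigenvalues of $c$ in the other two representations are then square roots of the products
\begin{equation}\label{eqn:halfspin}
x_1^{\pm1}x_2^{\pm1}x_3^{\pm1}x_4^{\pm1}.
\end{equation}
The products with an even number of minus signs belong to one representation, and the remaining products to the other.

\section{Arthur parameters of quaternionic modular forms}\label{sec:Arthur}
In this section we determine the shapes that the Arthur parameter of an eigenform can take.

\subsection{Results from the literature}
Let $\Pi$ be a self-dual cuspidal representation of $\GL(n)$ over $\Q$. Its \emph{weights} are the eigenvalues of its infinitesimal character. The symbol $\Pi[d]$ stands for the isobaric sum of the twists $\Pi|\det|^{k}$ for $k=\frac{1-d}2,\frac{3-d}2,\dots,\frac{d-1}2$. We write $[d]$ when $\Pi$ is the trivial character.

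\begin{theorem}[Arthur]\label{thm:Arthur}
Let $\varphi\in\cS_\ell$ be an eigenform and let $i\in\Z/3\Z$.
\begin{enumerate}
\item There is a unique sum $\psi_i(\varphi)=\boxplus_j\Pi_j[d_j]$ on $\GL(8)$ with Satake parameters $\std_i(c_p(\varphi))$ for all $p$. Each $\Pi_j$ is self-dual, cuspidal and of level one. It is orthogonal if $d_j$ is odd and symplectic if $d_j$ is even. The weights of $\psi_i(\varphi)$ are \eqref{eqn:weights}.
\item If some summand $\Pi_j[d_j]$ has odd dimension, then every eigenform $\varphi'\in\cS_\ell$ with $\psi_i(\varphi')=\psi_i(\varphi)$ is a multiple of $\varphi$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.5.2]{Arthur} applied to $\sigma^{2-i}\varphi$. In part (2), Arthur's integer $m_\psi$ equals $1$. Each $p$-adic packet has a single unramified member \cite[\S4.1]{Taibi17}, and the real packet contains $\pi_\ell$ at most once \cite{AMR}.

A parameter is \emph{generic} if all $d_j=1$, and \emph{cuspidal} if in addition it has one summand. We also need the following facts about a self-dual cuspidal $\Pi$ of level one on $\GL(n)$.

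\begin{enumerate}
\item[(F1)] Every Satake eigenvalue $x$ of $\Pi$ at $p$ satisfies $p^{-1/2}<|x|<p^{1/2}$ \cite{JS}.
\item[(F2)] If the weights of $\Pi$ are distinct integers, then $|x|=1$ \cite{Clozel, Caraiani}.
\item[(F3)] Suppose $\Pi$ is orthogonal with integral weights. Then $n\neq2$, and $\Pi$ is trivial if $n=1$. If $n=3$ and the weights are $0,\pm u$ with $u>0$, then $\Pi$ is the symmetric square of an eigenform in $S_{u+1}(\SL(2,\Z))$. If $n=4$ and the weights are $\pm u,\pm v$ with $u>v\geq0$, then $\Pi$ is the tensor product of cuspidal eigenforms on $\SL(2,\Z)$ of weights $u+v+1$ and $u-v+1$. See \cite[Chapter 4]{CR}.
\item[(F4)] If $n=5$ and the weights are $0,\pm(\ell-1),\pm(\ell-2)$, then $\Pi$ is the standard parameter of an eigenform in $S_\ell(\Sp(4,\Z))$ \cite[\S8.5]{CL}.
\end{enumerate}

\subsection{The non-generic parameters}

\begin{proposition}\label{prop:list}
A non-generic parameter $\psi_i(\varphi)$ has one of the following shapes:
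\begin{enumerate}
\item[(A)] $[3]\boxplus\Pi$, with $\Pi$ cuspidal on $\GL(5)$ of weights $0,\pm(\ell-1),\pm(\ell-2)$;
\item[(B)] $\Pi[2]$, with $\Pi$ cuspidal and symplectic on $\GL(4)$;
\item[(C)] $[3]\boxplus f[2]\boxplus[1]$, with $f$ an eigenform in $S_{2\ell-2}(\SL(2,\Z))$.
\end{enumerate}
For any prime $p$, the parameter $\psi_i(\varphi)$ has the summand $[3]$ if and only if $\std_i(c_p(\varphi))$ has an eigenvalue of absolute value $p$.
\end{proposition}
\begin{proof}
The weights of a summand $\Pi[d]$ form a union of strings of $d$ consecutive integers. By \eqref{eqn:weights} we have $d\leq3$, and the only possible summand with $d=3$ is $[3]$. If $d=2$, the weights of $\Pi$ lie among $\pm(\ell-\frac32),\pm\frac12$ and are distinct. They cannot be $\pm\frac12$ alone, since $S_2(\SL(2,\Z))=0$. So either we are in case (B), or the summand is $f[2]$ with $f$ of weight $2\ell-2$.

Suppose $f[2]$ occurs. The remaining weights are $1,0,0,-1$. By (F3) and the vanishing of $S_2(\SL(2,\Z))$, the weight $1$ cannot belong to a summand with $d=1$. Hence $[3]$ occurs, and we are in case (C).

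Suppose $[3]$ occurs and no summand has $d=2$. The rest of the parameter is generic, with weights $0,\pm(\ell-1),\pm(\ell-2)$. By (F3) it has no summand of dimension $2$. A summand of dimension $4$ would again require a cusp form of weight $2$. Since $0$ occurs only once, there is only one summand of odd dimension. We are therefore in case (A).

The last assertion follows from the list and (F1).
\end{proof}

\begin{lemma}\label{lem:endoscopic}
If $\psi_i(\varphi)$ is generic but not cuspidal, then each of its summands either has distinct weights or is the tensor product of two holomorphic eigenforms on $\SL(2,\Z)$. Consequently $\varphi$ is tempered at every prime.
\end{lemma}
\begin{proof}
A summand with a repeated weight contains both zeros in \eqref{eqn:weights}, so its dimension is $2$, $4$ or $6$. In dimension $6$, the rest of the parameter would be cuspidal of dimension $2$. So by (F3) the dimension is $4$, and the summand is a tensor product. By (F2) and Deligne's theorem, the eigenvalues of $\std_i(c_p(\varphi))$ have absolute value one. The kernel of $\std_i$ is finite, so $\varphi$ is tempered at $p$.
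\end{proof}

\section{The three Maass Spezialscharen}\label{sec:three}
We now show that the non-generic parameters account exactly for the spaces $\MS_i$, and we describe the sum of these spaces by Fourier coefficients.

\subsection{Eigenforms in the Spezialscharen}

\begin{proposition}\label{prop:MS}
The space $\MS_i$ is spanned by eigenforms. An eigenform $\varphi$ lies in $\MS_i$ if and only if $\psi_i(\varphi)$ has the summand $[3]$.
\end{proposition}
\begin{proof}
We may take $i=2$. Let $F$ be a Siegel eigenform with standard parameter $\psi_F$. By \cite[\S8.1]{JMNPR}, the nonzero form $\theta_2(F)$ is an eigenvector for the Hecke algebra of $G$, with the Satake parameters of $[3]\boxplus\psi_F$. Every eigenform occurring in $\theta_2(F)$ thus has $\psi_2=[3]\boxplus\psi_F$. By Theorem~\ref{thm:Arthur}(2), $\theta_2(F)$ is itself an eigenform, and is the only one with this parameter up to scalars. This proves the first assertion and the ``only if'' part of the second.

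Conversely, suppose $\psi_2(\varphi)=[3]\boxplus\psi'$. Then $\psi'=\psi_F$ for some Siegel eigenform $F$ of weight $\ell$. This follows from (F4) in case (A), and from \eqref{eqn:SKstd} in case (C). Hence $\varphi$ is a multiple of $\theta_2(F)$.
\end{proof}

\begin{corollary}\label{cor:generic}
If an eigenform $\varphi$ lies in no $\MS_j$, then all three parameters $\psi_i(\varphi)$ are generic.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:MS}, only case (B) needs to be excluded. In that case the eigenvalues of $\std_i(c_p(\varphi))$ are the $x_a^{\pm1}$, where
\[
(x_1,x_2,x_3,x_4)=(p^{1/2}y,\ p^{1/2}y^{-1},\ p^{1/2}z,\ p^{1/2}z^{-1})
\]
for some $y,z\in\C^\times$. By \eqref{eqn:halfspin}, some $\std_j(c_p(\varphi))$ has the eigenvalue $\pm p$. Propositions~\ref{prop:list} and \ref{prop:MS} then give $\varphi\in\MS_j$.
\end{proof}

\begin{corollary}\label{cor:invariant}
If $F\in S_\ell^*$, then $\theta_1(F)=\theta_2(F)=\theta_3(F)$.
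\end{corollary}
\begin{proof}
We may assume that $F$ is an eigenform. Then $\varphi=\theta_2(F)$ falls under case (C), with $(x_1,x_2,x_3,x_4)=(p^{1/2}y,p^{1/2}y^{-1},p,1)$. By \eqref{eqn:halfspin}, both $\std_1(c_p(\varphi))$ and $\std_3(c_p(\varphi))$ have an eigenvalue $\pm p$. Hence $\varphi=\theta_1(F')=\theta_3(F'')$ for some $F',F''$. By Lemma~\ref{lem:FJ}, applying $\FJ_3$ gives $F'=F$, and applying $\FJ_1$ gives $F''=F$.
\end{proof}

\subsection{The sum of the Spezialscharen}

\begin{proposition}\label{prop:sum}
A form $\varphi\in\cS_\ell$ lies in $\MS_1+\MS_2+\MS_3$ if and only if it satisfies \eqref{eqn:Maass} for all positive $w$. This space has dimension $3\dim S_\ell(\Sp(4,\Z))-2\dim S_\ell^*$.
\end{proposition}
\begin{proof}
By \eqref{eqn:lift}, the relations \eqref{eqn:Maass} say that $\varphi=\sum_i\theta_i(g_i(\varphi))$. So they imply $\varphi\in\sum_i\MS_i$.

For the converse we may assume $\varphi=\theta_1(F)$. Lemma~\ref{lem:FJ} and \eqref{eqn:gi} give
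\[
g_1(\varphi)=F-\tfrac23\fm F,\qquad g_2(\varphi)=g_3(\varphi)=\tfrac13\fm F.
\]
By Corollary~\ref{cor:invariant}, the three terms involving $\fm F$ cancel in $\sum_i\theta_i(g_i(\varphi))$, leaving $\theta_1(F)$.

Finally, suppose $\sum_i\theta_i(F_i)=0$. Applying $\FJ_j$ shows that $F_{j+1}+F_{j+2}\in S_\ell^*$ for each $j$, so all $F_i$ lie in $S_\ell^*$. By Corollary~\ref{cor:invariant}, the relation is then equivalent to $F_1+F_2+F_3=0$. The space of relations therefore has dimension $2\dim S_\ell^*$.
\end{proof}

\section{Galois representations}\label{sec:Galois}
In this section $\varphi\in\cS_\ell$ is an eigenform, and $\Gamma_\Q=\Gal(\overline\Q/\Q)$. We construct three orthogonal representations of $\Gamma_\Q$ and then glue them.

\subsection{Three orthogonal representations}
We use the following known result. Let $\Pi$ be a self-dual cuspidal representation over $\Q$ whose weights are distinct and are all integers or all half-integers. After a half-integral twist in the second case, $\Pi$ has a $q$-adic Galois representation, which is unramified and has the expected characteristic polynomial at each $p\ne q$ where $\Pi$ is unramified. If $\Pi$ is orthogonal, so is the Galois representation. See \cite{Caraiani, BC} and \cite[\S8.2]{CL}. The extension to our irregular weights is a congruence argument of the kind used in \cite{Taibi16, BW}.

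\begin{proposition}\label{prop:orthogonal}
For each $i$ there is a continuous semisimple representation $r_i\colon\Gamma_\Q\to\mathrm O(8,\overline\Q_q)$, unramified outside $q$, such that $r_i(\mathrm{Frob}_p)$ and $\std_i(c_p(\varphi))$ have the same characteristic polynomial for all $p\neq q$.
\end{proposition}
\begin{proof}
If $\psi_i(\varphi)$ is not cuspidal, take the direct sum over the summands described in Proposition~\ref{prop:list} and Lemma~\ref{lem:endoscopic}. A summand $\Pi[2]$ contributes a representation of the form $r\oplus r^\vee$, which is orthogonal.

Suppose that $\psi_i(\varphi)$ is cuspidal. Let $G^c$ be the special orthogonal group of the $E_8$ lattice, and let $\mathcal C$ be the Banach space of continuous $\Q_q$-valued functions on $G^c(\Z)\backslash G^c(\Z_q)$. The Hecke operators at primes $p\neq q$ act on $\mathcal C$. Consider those whose Satake transforms are the coefficients of the characteristic polynomial on $\SO(8,\C)$. Let $\mathbf T$ be the closure, for pointwise convergence, of the $\Z_q$-algebra they generate. It is a profinite ring. By the multiplicity formula for $G^c$ \cite{Taibi19}, the parameter $\psi_i(\varphi)$ occurs among the algebraic modular forms of level one on $G^c$. It therefore defines a continuous character $x_0\colon\mathbf T\to\overline\Q_q$.

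Fix the algebraic representation of $G^c$ with infinitesimal character $(4,3,2,1)$. The functions that are locally matrix coefficients of this representation are dense in $\mathcal C$. They form the algebraic modular forms of this weight and $q$-power level, on which $\mathbf T$ acts semisimply. Let $X$ be the set of characters of $\mathbf T$ occurring there. Then $\mathbf T$ embeds in $\prod_{x\in X}\overline\Q_q$, with closed image by compactness.

The parameter of each $x\in X$ has distinct weights, so $x$ has an orthogonal Galois representation $r_x$ unramified outside $q$. By Chebotarev's theorem, $g\mapsto(\tr r_x(g))_{x}$ is a continuous pseudocharacter with values in $\mathbf T$. Composing with $x_0$ and applying \cite[Theorem 1]{Taylor91}, we obtain a semisimple representation $r_i$ with the required characteristic polynomials.

It remains to prove that $r_i$ is orthogonal. Choose $g_1,\dots,g_n\in\Gamma_\Q$ whose images generate a dense subgroup of $r_i(\Gamma_\Q)$. The conjugation invariants of $\mathrm O(8)^n$ and of $\GL(8)^n$ are generated by traces of words \cite{Procesi}. So the image of $\mathrm O(8)^n$ in the character variety $\GL(8)^n/\!\!/\GL(8)$ is closed, and is defined by polynomial equations in traces with rational coefficients. These equations hold for $(r_x(g_j))_j$ for all $x\in X$. Hence they hold in $\mathbf T[1/q]$, and so for $(r_i(g_j))_j$. This tuple is semisimple, so it is conjugate into $\mathrm O(8)^n$.
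\end{proof}

\subsection{Gluing}
Let $H\subseteq\GL(8)^3$ be the Zariski closure of the image of $r_1\oplus r_2\oplus r_3$. It is reductive.

\begin{lemma}\label{lem:connected}
The group $H$ is connected.
\end{lemma}
\begin{proof}
Since $\pi_\ell$ is cohomological, the characteristic polynomials of the $\std_i(c_p(\varphi))$ have coefficients in a single number field $E$. Summing $r_1\oplus r_2\oplus r_3$ over the embeddings $E\to\overline\Q_q$, and letting $q$ vary, gives a semisimple compatible system with rational characteristic polynomials. By a theorem of Serre \cite[Proposition 6.14]{LP}, the number field cut out by the component group of its algebraic monodromy group is independent of $q$. This field is unramified outside $q$ for every $q$, so it equals $\Q$. The group $H$ is a quotient of that monodromy group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Galois}]
Let $T$ be a maximal torus of $H$ and $T^\vee$ a maximal torus of $\Spin(8)$. The map $(\std_1,\std_2,\std_3)$ embeds $T^\vee$ in the diagonal torus of $\GL(8)^3$, and we may conjugate $T$ into the same torus. By Chebotarev's theorem, every element of $T$ has the same three characteristic polynomials as some element of $T^\vee$. So $T$ lies in a finite union of Weyl translates of $T^\vee$. Being irreducible, it lies in one of them. This gives a homomorphism $t\colon T\to T^\vee$ with $\std_i\circ t\simeq r_i|_T$ for all $i$.

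By Lemma~\ref{lem:connected}, $r_1$ maps $H$ to $\SO(8)$. The maps $r_1|_T$ and $\std_1\circ t$ have the same weights, so after conjugating $r_1$ in $\mathrm O(8)$ we may assume that they are equal. Let $\widetilde H$ be the identity component of the fiber product $H\times_{\SO(8)}\Spin(8)$, with projection $\widetilde\rho\colon\widetilde H\to\Spin(8)$. Let $\widetilde T$ be the maximal torus of $\widetilde H$ above $T$.

On $\widetilde T$, the maps $\widetilde\rho$ and $t$ differ by a homomorphism to $\mu_2$, so they agree. The kernel of $\widetilde H\to H$ is central, hence lies in $\widetilde T$, and is killed by $t$. Thus $\widetilde\rho$ descends to $H$. The resulting homomorphism $\rho_\varphi$ satisfies $\std_i\circ\rho_\varphi\simeq r_i$ for each $i$, because representations of $H$ are determined by their weights.

The fundamental representations of $\Spin(8)$ are the three $\std_i$ and $\wedge^2\std_1$. So the three characteristic polynomials determine a semisimple conjugacy class, and the theorem follows.
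\end{proof}

\section{Temperedness}\label{sec:tempered}
By Corollary~\ref{cor:generic} and Lemma~\ref{lem:endoscopic}, it remains to treat eigenforms all three of whose parameters are cuspidal. The main step is Proposition~\ref{prop:three}.

\subsection{A Shimura variety}
Let $F=\Q(\sqrt5)$, and let $B$ be the quaternion algebra over $F$ ramified exactly at the two real places. Let $W$ be the orthogonal sum of the norm form of $B$ and two hyperbolic planes. Then $W$ has signature $(6,2)$ at both real places and is split at every finite place.

Let $G_W$ be the subgroup of $\Res_{F/\Q}\GSpin(W)$ on which the spinor norm lies in $\mathbf G_m$. The Kuga--Satake construction makes $G_W$ part of a Shimura datum of Hodge type, with reflex field $\Q$. Its Shimura varieties $\Sh_K$ have dimension $12$. There is a natural map $G_W\to\Res_{F/\Q}\SO(W)$. The minuscule representation attached to the Shimura datum pulls back to $\std\boxtimes\std$ on $\SO(8,\C)^2$.

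Let $\mathcal V$ be the $\overline\Q_q$-local system attached to the algebraic representation of $\Res_{F/\Q}\SO(W)$ with infinitesimal character $(\xi,\xi)$. For neat $K$, put
\[
\mathcal H_K=H^{12}_c(\Sh_{K,\overline\Q},\mathcal V)(6).
\]
We use three properties of this Galois representation.

\begin{enumerate}
\item[(S1)] \emph{Integral weights.} For every prime $p\neq q$, the eigenvalues of any Frobenius lift at $p$ on $\mathcal H_K$ have absolute values in $p^{\Z/2}$. This holds for the compactly supported cohomology of any variety over $\Q_p$ \cite[Proposition A]{Ochiai}. It applies here because $\mathcal V$ is cut out, up to a Tate twist, from the cohomology of a power of the Kuga--Satake abelian scheme.

\item[(S2)] \emph{The congruence relation} \cite{Wu, DHKZ}. For all but finitely many primes $p$ split in $F$, the geometric Frobenius at $p$ on $\mathcal H_K$ is annihilated by the Hecke polynomial. The coefficients of this polynomial are spherical Hecke operators. With our Tate twist, on a representation pulled back from $\SO(W)$ with Satake parameters $c,c'$ at the two places above $p$, it specializes to $\det(X-c\otimes c')$.

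\item[(S3)] \emph{Hodge--Tate weights.} The $64$ weights $\varpi$ of $\std\boxtimes\std$ index the discrete series of $\Spin(6,2)^2$ with infinitesimal character $(\xi,\xi)$. The representation $\mathcal H_K$ is Hodge--Tate at $q$. Its Hodge--Tate decomposition is, Hecke-equivariantly, a sum of coherent cohomology groups indexed by the $\varpi$, and the summand indexed by $\varpi$ has weight $\langle\varpi,(\xi,\xi)\rangle$ \cite[\S4]{LLZ}. The multiplicity space of the corresponding discrete series in the cusp forms of level $K$ injects into that summand \cite{Harris}.
\end{enumerate}

\subsection{A constraint from one parameter}
Fix an eigenform $\varphi$ and an index $i$ such that $\Pi=\psi_i(\varphi)$ is cuspidal. Write $c_p=\std_i(c_p(\varphi))$.

\begin{lemma}\label{lem:V}
For a suitable $K$, there is a $\Gamma_\Q$-stable subspace $V\subseteq\mathcal H_K$ with the following properties:
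\begin{enumerate}
\item $V$ has at least $19$ distinct Hodge--Tate weights;
\item for almost all $p$ split in $F$, every eigenvalue of Frobenius at $p$ on $V$ is an eigenvalue of $c_p\otimes c_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Pi$ is unramified everywhere, it is not isomorphic to its twist by the quadratic character of $F$. Its base change $\Pi_F$ is therefore cuspidal \cite{AC}. It is orthogonal, with trivial central character.

The group $\SO(W)$ is split at all finite places and has discrete series at the real places, so the multiplicity formula of \cite{Taibi19} applies to it. The component group of the cuspidal parameter $\Pi_F$ is trivial modulo the center. Hence every pair of discrete series of $\SO(6,2)$ with infinitesimal character $\xi$ is the archimedean component of a discrete automorphic representation of $\SO(W)$ with parameter $\Pi_F$. These representations are cuspidal, since they are tempered at infinity \cite{Wallach}.

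Translate vectors in these representations by suitable finite adelic elements, and pull them back to $G_W$. For each $\varpi$ this gives a nonzero cusp form on $G_W$ whose archimedean type is the discrete series indexed by $\varpi$. Choose a neat $K$ fixing these finitely many forms. For almost all $p$ split in $F$, the Hecke polynomial specializes on each of them to $\det(X-c_p\otimes c_p)$.

Let $V\subseteq\mathcal H_K$ be the corresponding simultaneous generalized eigenspace for the coefficients of these Hecke polynomials. Property (2) follows from (S2). By (S3), every sum of two numbers from \eqref{eqn:weights}, repetitions allowed, is a Hodge--Tate weight of $V$. These sums are
\[
0,\ \pm1,\ \pm2,\ \pm(\ell-3),\ \pm(\ell-2),\ \pm(\ell-1),\ \pm\ell,\ \pm(2\ell-4),\ \pm(2\ell-3),\ \pm(2\ell-2),
\]
which are $19$ distinct integers.
\end{proof}

If $c_p$ has eigenvalues $x_1^{\pm1},\dots,x_4^{\pm1}$, call the four numbers $\bigl|\log_p|x_a|\bigr|$ its \emph{exponents}.

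\begin{proposition}\label{prop:three}
For every prime $p$, at least three of the four exponents of $c_p$ are equal to a common element of $\{0,\frac14\}$.
\end{proposition}
\begin{proof}
Choose $q\neq p$. Let $V$ be as in Lemma~\ref{lem:V}, and let $r=r_i$ be as in Proposition~\ref{prop:orthogonal}. Let $\mathcal G$ be the identity component of the Zariski closure of the image of $\Gamma_\Q$ in $\GL(V)\times\mathrm O(8)$, and let $\mathcal T$ be a maximal torus of $\mathcal G$. Write $\pm e_1,\dots,\pm e_4$ for the weights of $\mathcal T$ on $r$.

Consider the condition that every eigenvalue of $g$ on $V$ be an eigenvalue of $g$ on $r\otimes r$. It is Zariski closed in $g$. By Lemma~\ref{lem:V}(2) and Chebotarev's theorem it holds on $\Gal(\overline\Q/F)$, and hence on $\mathcal G$. Since $\mathcal T$ is irreducible, each weight of $\mathcal T$ on $V$ is a weight of $r\otimes r$. It is therefore given by one of the $33$ expressions
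\begin{equation}\label{eqn:33}
0,\qquad \pm2e_a,\qquad \pm e_a\pm e_b\quad(a<b).
\end{equation}
The Hodge--Tate cocharacter of $V$ factors through the image of $\mathcal G$ in $\GL(V)$ \cite{Sen}. So $\mathcal T$ has at least $19$ distinct weights on $V$.

Let $g$ be a Frobenius lift at $p$. For some $m\geq1$, the semisimple part of the image of $g^m$ is conjugate to an element $t\in\mathcal T$. Put $\nu_a=m^{-1}\log_p|e_a(t)|$. The numbers $|\nu_a|$ are the exponents of $c_p$. By (S1), at least $19$ of the expressions \eqref{eqn:33} take a value in $\frac12\Z$ when each $e_a$ is replaced by $\nu_a$. Thus at least $9$ of the $16$ numbers
\begin{equation}\label{eqn:16}
2\nu_a,\qquad\nu_a\pm\nu_b\quad(a<b)
\end{equation}
lie in $\frac12\Z$.

Divide the four indices into classes according to the image of $\nu_a$ in $\R/\frac12\Z$, taken up to sign. Call a class \emph{special} if this image is $0$ or $\frac14$. A special class of size $k$ accounts for $k^2$ of the half-integers in \eqref{eqn:16}. Any other class of size $k$ accounts for $k(k-1)/2$ of them. If no special class has size at least three, the total is at most $8$.

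So there is a special class of size at least three. By (F1) we have $|\nu_a|<\frac12$, and the proposition follows.
\end{proof}

\subsection{Application of triality}

\begin{proposition}\label{prop:cuspidal}
If $\psi_1(\varphi)$, $\psi_2(\varphi)$ and $\psi_3(\varphi)$ are cuspidal, then $\varphi$ is tempered at every prime.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:three} and (F1), the exponents of $\std_1(c_p(\varphi))$ are $u,u,u,v$, with $u\in\{0,\frac14\}$ and $0\leq v<\frac12$. By \eqref{eqn:halfspin}, the exponents in one of the other two representations are
\[
\frac{3u+v}2,\qquad\frac{|u-v|}2,\qquad\frac{|u-v|}2,\qquad\frac{|u-v|}2.
\]
Applying Proposition~\ref{prop:three} to that representation gives $|u-v|\in\{0,\frac12\}$. Since $|u-v|<\frac12$, we get $v=u$. The first exponent displayed is then $2u$, and (F1) forces $2u<\frac12$. Hence $u=v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
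Assume (1). By Corollary~\ref{cor:generic}, the three parameters of $\varphi$ are generic. If one of them is not cuspidal, then (2) holds by Lemma~\ref{lem:endoscopic}. Otherwise it holds by Proposition~\ref{prop:cuspidal}. Clearly (2) implies (3). If $\varphi\in\MS_i$, then $\std_i(c_p(\varphi))$ has the eigenvalue $p$ for every $p$, by Proposition~\ref{prop:MS}. So (3) implies (1).

In cases (A) and (C), the function $L(s,\varphi,\std_i)$ is $\zeta(s-1)$ times an Euler product that converges absolutely at $s=2$. In case (B) and in the generic case, the whole Euler product converges absolutely at $s=2$. The last assertion now follows from Proposition~\ref{prop:MS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Maass}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:MS}, the non-tempered eigenforms span $\MS_1+\MS_2+\MS_3$. Now apply Proposition~\ref{prop:sum}.
\end{proof}

\section{Growth of Fourier coefficients}\label{sec:growth}
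We conclude by translating temperedness into a bound on Fourier coefficients.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The orthogonal complement of $\sum_i\MS_i$ is spanned by eigenforms, and these are tempered by Theorem~\ref{thm:main}. So we may assume that $\varphi$ is a tempered eigenform. We may also assume that $w$ is positive. Let $\pi$ be the irreducible unramified representation of $G(\Q_p)$ generated by $\varphi$.

Let $P=MN$ be the Heisenberg parabolic subgroup of $G$, with $M\simeq\GL(2)\times\SO(4)$. Let $t\in M(\Q)$ be the scalar $p\in\GL(2)$. It acts by $p$ on the eight-dimensional abelianization of $N$ and by $p^2$ on the center of $N$. Thus $\delta_P(t)=p^{-10}$ at the place $p$.

The $w$-th Fourier coefficient defines a linear functional $\Lambda$ on $\pi$, invariant under $N(\Z_p)$. Let $\mathcal W_w$ be the archimedean Whittaker function attached to $w$. Its explicit formula \cite[\S4.3]{JMNPR} gives $\mathcal W_{pw}(t^{-1}g)=p^{-2\ell-2}\mathcal W_w(g)$. From this and the left invariance of $\varphi$ under $M(\Q)$, we obtain
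\begin{equation}\label{eqn:ray}
a_\varphi(p^rw)=p^{(2\ell+2)r}\Lambda(\pi(t^r)\varphi).
\end{equation}

Let $J\subseteq G(\Z_p)$ be the inverse image of $P(\mathbf F_p)$, and define
\[
Uv=\int_{N(\Z_p)}\pi(nt)v\,dn\qquad(v\in\pi^J),
\]
where $N(\Z_p)$ has volume one. By the Iwahori factorization of $J$, the operator $U$ preserves $\pi^J$, and $\Lambda(U^r\varphi)=\Lambda(\pi(t^r)\varphi)$. The projection to the Jacquet module identifies $\pi^J$ with $(\pi_N)^{M(\Z_p)}$ and carries $U$ to the action of $t$ \cite{Casselman}. This space has dimension at most $24$, the index of the Weyl group of $M$ in that of $G$.

Each eigenvalue of $t$ is $\delta_P(t)^{1/2}$ times the value of a root at $c_p(\varphi)$. Since $\varphi$ is tempered, it has absolute value $p^{-5}$. Therefore $\Lambda(U^r\varphi)\ll(r+1)^{23}p^{-5r}$, and the corollary follows from \eqref{eqn:ray}.
\end{proof}

\end{document}
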